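\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\mcal}{{\mathcal M}}
\newcommand{\tcal}{{\mathcal T}}
\newcommand{\scal}{{\mathcal S}}
\newcommand{\ncal}{{\mathcal N}}
\newcommand{\bcal}{{\mathcal B}}
\newcommand{\rcal}{{\mathcal R}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\begin{document}

\title[The energy and endpoint of a directed polymer]{The energy and the endpoint of a directed polymer in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

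\begin{abstract}
We find the joint law of the ground state energy $\mcal$ and the endpoint $\tcal$ of a directed polymer in a Poisson medium in $d+1$ dimensions, as $d\to\infty$, uniformly in the length of the polymer. The ends are confined by parabolic potentials on the natural scale, and the far end may also be free. For a class of media, $\mcal$ is asymptotically Gumbel, $\tcal$ is an independent Gaussian, and the energies of successive disjoint optimal paths form a Poisson process. The scale of the Gumbel law is determined by the covariance of the two ends of the polymer. Because of the uniformity, the result applies when the length tends to infinity before the dimension.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A directed polymer in a random medium, as proposed by Huse and Henley \cite{HH}, is a path which collects random weights and pays an elastic cost. At zero temperature only the best path matters, and the basic observables are its energy $\mcal$ and its endpoint $\tcal$.
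\smallskip

In $1+1$ dimensions Johansson \cite{Joh} related this pair, for geometric weights, to the maximum of the Airy$_2$ process minus a parabola and to the location of that maximum. The limiting joint density was found by Moreno Flores, Quastel and Remenik \cite{MQR} and by Schehr \cite{Sch}; see also \cite{BLS}. Bothner and Liechty \cite{BL} derived from it an expansion of the tail of the endpoint, which begins with $\exp(-\frac43t^3)$. These laws are expected to be universal. Preliminary preprints of December 2026 report convergence to the directed landscape \cite{DOV} for planar models with general weights; see \cite{BYZ} and the account in \cite{KSZ}.
\smallskip

In $d+1$ dimensions with $d\ge2$, no exactly solvable model of the strong disorder phase is known, and neither are the exponents. Predictions for large $d$ come from polymers on trees \cite{DS} and from the replica method \cite{MP,BMP}. They suggest that the low-lying states behave as in the random energy model. The replica formula for the free energy has been proved for elastic manifolds by Ben Arous and Kivimae \cite{BAK}. In these theories, however, the dimension is infinite from the start, or is sent to infinity at a fixed length. For the Kardar--Parisi--Zhang (KPZ) problem the relevant order is the opposite one: the length tends to infinity in a fixed dimension. Our result holds in both orders.
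\smallskip

We now define the model. Let $\nu:\R\to[0,\infty)$ be nonincreasing, log-concave and not identically zero, with $\nu(w)\to0$ as $w\to\infty$. Examples are $e^{-w}$, $e^{-\max(w,0)^2}$ and $\mathbf 1_{\{w<0\}}$. The medium $\Pi=(\Pi_0,\dots,\Pi_n)$, $n\geq1$, consists of independent Poisson processes on $\R^d\times\R$ of intensity $\nu(w)\,dx\,dw$. A {\it path} $\pi$ is a choice of one point $(x_t,w_t)\in\Pi_t$ for each $t$. Its energy is
\begin{equation}\label{in:1}
H(\pi)=\sum_{t=0}^nw_t-K(x),\qquad
K(x)=\frac{|x_0|^2}{2b}+\frac12\sum_{t=1}^n|x_t-x_{t-1}|^2+\frac{|x_n|^2}{2b'},
\end{equation}
where $b\in(0,\infty)$ and $b'\in(0,\infty]$. For $b'=\infty$ this is a point-to-line polymer whose initial stretch, of length $b$, is free of disorder. Equivalently, the maximum of $H$ is the greatest height of a zero temperature KPZ surface grown from the parabola $-|x|^2/2b$. For $b'<\infty$ it is the corresponding point-to-point polymer. Confinement and wandering act on the same scale when $b$ is proportional to $n$. Put
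\begin{equation}\label{in:2}
\beta=\frac{bb'}{b+n+b'},\qquad \kappa_0=1+\frac n{b'},\qquad \kappa_1=1+\frac nb,
\end{equation}
with $\beta=b$ if $b'=\infty$.

Two paths {\it meet} if they use the same point of some $\Pi_t$, and are {\it disjoint} otherwise. Let $\pi_1$ be the path of greatest energy, and let $\pi_{j+1}$ be the best path disjoint from $\pi_1,\dots,\pi_j$. Denote the energy of $\pi_j$ by $\mcal_j$ and its endpoint $x_n$ by $\tcal_j$. We write $\mcal=\mcal_1$ and $\tcal=\tcal_1$, and $\scal$ for the starting point $x_0$ of $\pi_1$. The two scales in our result are
\begin{equation}\label{in:3}
T=\frac{\E[\scal\cdot\tcal]}{\beta d},\qquad \ell^2=\frac{\E|\tcal|^2}{d}.
\end{equation}
Coordinates in $\R^d$ are denoted by superscripts, and $\gamma$ is Euler's constant.

\begin{theo}\label{main}
Fix $a>0$. Let $d\to\infty$, and let $n$, $\nu$ and $b,b'\ge an$ depend on $d$ in any way. Then $T>0$ for large $d$, and for every fixed $k$,
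\begin{equation}\label{m:1}
\bigg(\frac{\mcal_j-\E\mcal}{T}+\gamma,\ \frac{(\tcal_j^{(1)},\dots,\tcal_j^{(k)})}{\ell}\bigg)_{j\le k}
\ \Longrightarrow\ \Big(-\log(E_1+\dots+E_j),\ N_j\Big)_{j\le k}.
\end{equation}
Here the $E_j$ are standard exponential variables, the $N_j$ are standard Gaussian vectors in $\R^k$, and all are independent. In particular,
\begin{equation}\label{m:2}
\lim_{d\to\infty}\ \sup_{n,\,\nu}\ \sup_{b,b'\ge an}\ \sup_{y\in\R}\
\Big|\PP\big(\mcal\le \E\mcal+(y-\gamma)T\big)-e^{-e^{-y}}\Big|=0 .
\end{equation}
Moreover, for every fixed $D$, with probability tending to one, meeting is an equivalence relation on the paths of energy greater than $\E\mcal-DT$.
\end{theo}

Thus the nearly optimal paths fall into mutually disjoint valleys, and the energies of the valleys converge to the Poisson process of intensity $e^{-y}dy$. The next statement compares the scales and gives the tail of the endpoint.

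\begin{cor}\label{main2}
In the setting of Theorem \ref{main}, all moments of $(\mcal-\E\mcal)/T+\gamma$ converge to those of the Gumbel law. We have
\begin{equation}\label{m:3}
\E[\scal\cdot\tcal]=\Big(\frac{\sqrt6}{\pi}+o(1)\Big)\beta d\,\sqrt{\Var\mcal},
\qquad
\frac1{\kappa_0}-o(1)\le\frac{\ell^2}{\beta T}\le\kappa_1+o(1).
\end{equation}
If $y\to\infty$ and $y=o(\sqrt d)$, then
\begin{equation}\label{m:4}
\PP\big(|\tcal^{(1)}|>y\ell\big)=e^{-(1+o(1))y^2/2}.
\end{equation}
\end{cor}

\begin{rem}
For fixed $d$, the standardized energies are tight as $n\to\infty$, by \eqref{tails} below. Our results say that for large $d$ every subsequential limit is close to the standardized Gumbel law, whatever the medium. For comparison, when $d=1$, $b=an$ and $b'=\infty$, the expected limit is the maximum of the Airy$_1$ process minus a parabola. We know of no earlier identification of the law of the energy in high dimension which is uniform in the length.

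The constant $a$ may be arbitrarily small, so it may also tend to zero slowly with $d$. We do not cover an end pinned on the microscopic scale, such as $b=1$ with $n\to\infty$. There the disorder near the pinned end may contribute to the limit. We also do not determine the growth of $T$ with $n$, or prove that a limit exists at fixed $d$.
\end{rem}

The proof compares the effect of two random forces, applied to the two ends, when they are equal and when they are independent. The statistical tilt symmetry (see \cite{SVBO,BCK}) says that the two sets of energies differ in law only by a constant shift. On the other hand, within one valley the two ends optimize separately. As a result, correlating the forces adds an independent Gaussian variable to the energy of each valley. The valley energies are therefore invariant under independent Brownian motions with drift, and a theorem of Liggett \cite{Lig} applies. The idea of identifying an extremal process through such an invariance is taken from \cite{RA,BiL,SZ}. The use of the two ends is what makes it work here with no information on the scale of the fluctuations.

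The paper is organized as follows. In Section \ref{logc} we collect the consequences of shear invariance and log-concavity. In Section \ref{geom} we determine the inner products between the ends of nearly optimal paths. Section \ref{inv} contains the comparison of forces and completes the proof of Theorem \ref{main}, and Section \ref{proofcor} proves Corollary \ref{main2}. Two inequalities for Poisson processes are proved in the appendices.

\section{Shear invariance and log-concavity}\label{logc}

Write $\langle x,y\rangle=\sum_tx_t\cdot y_t$ and $K(x)=\frac12\langle x,Ax\rangle$, where $A$ is a symmetric $(n+1)\times(n+1)$ matrix acting on the time index. For the moment $A$ may be any positive definite matrix.

The function $\bar\nu(w)=\int_w^\infty\nu$ decays at least exponentially at $+\infty$. Hence for any $\ep>0$ and $m\in\R$, only finitely many points of $\Pi$ satisfy $w-\ep|x|^2>m$. Since $K(x)\ge\ep\sum|x_t|^2$ for some $\ep$, only finitely many paths have energy above a given level. This remains true if a linear function of $x$ is added to $H$. The weights have a density, so distinct paths have distinct energies almost surely, and $\mcal$ has no atoms.

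\begin{prop}\label{palm}
The optimal path $(x,w)$ has density $U_A(w,Ax)\prod_t\nu(w_t)$, where $U_A(w,f)$ is log-concave in $(w,f)$, and $U_A\le U_{A'}$ whenever $A'-A$ is positive semidefinite. Both $\PP(\mcal\le m)$ and $\PP(\mcal>m)$ are log-concave in $m$.
\end{prop}

\begin{proof}
By the Mecke formula \cite[Chapter 4]{LP}, the density is $\prod\nu(w_t)$ times the probability that $(x,w)$ is optimal after its points are added to $\Pi$. A competitor uses points $(x_t+\eta_t,w_t')\in\Pi_t$ at the times $t$ of some nonempty set $S$. Put $\eta_t=0$ for $t\notin S$. Optimality means that for every competitor
\begin{equation*}
\sum_{t\in S}w'_t\le\sum_{t\in S}w_t+\tfrac12\langle\eta,A\eta\rangle+\langle f,\eta\rangle,\qquad f=Ax.
\end{equation*}
The points $(\eta_t,w'_t)$ form a copy of $\Pi$. So the probability of this event depends only on $A$, $w$ and $f$, and we call it $U_A(w,f)$. It increases with $A$, and it is log-concave by Lemma \ref{prekopa}.

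The same lemma applies to $\{\mcal\le m\}$, which is the event that $\sum w_t\le K(x)+m$ for all paths. Finally, $\PP(\mcal>m)$ is the integral of the log-concave density of $(x,w)$ over $\{\sum w_t-K(x)>m\}$. This set is convex in $(x,w,m)$, so Pr\'ekopa's theorem \cite{Pre} applies.
\end{proof}

Let $Z=\sum u_tx_t$ be a nonzero linear combination of the positions of the optimal path. Its density is log-concave and rotation invariant, so $|Z|$ has density $r^{d-1}\varphi(r)$ with $\varphi$ log-concave. By Borell's theorem \cite{Bor}, $s\mapsto\Gamma(s)^{-1}\int_0^\infty r^{s-1}\varphi(r)\,dr$ is log-concave. Comparing $s=d$, $d+2$ and $d+2k$ gives
\begin{equation}\label{borell}
\E|Z|^{2k}\le\Big(1+\frac{2k}d\Big)^{2k}\big(\E|Z|^2\big)^k,\qquad k=1,2,\dots
\end{equation}
In particular, with an absolute constant $C$,
\begin{equation}\label{thin}
\Var|Z|^2\le\frac Cd\big(\E|Z|^2\big)^2 .
\end{equation}

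We return to the matrix $A$ of \eqref{in:1}. Its inverse has the entries $(b+s)(b'+n-t)/(b+n+b')$ for $s\le t$, so that
\begin{equation}\label{green}
A^{-1}_{00}=\beta\kappa_0,\qquad A^{-1}_{0n}=\beta,\qquad A^{-1}_{nn}=\beta\kappa_1 .
\end{equation}
The assumption $b,b'\ge an$ is used only through $\kappa_0,\kappa_1\le1+1/a$. From now on, constants $c,C>0$ do not depend on $d,n,\nu,b,b'$.

Let $m_-<m_+$ be the lower and upper quartiles of $\mcal$, and let $\sigma=m_+-m_-$. For a path $\pi$ and a pair of forces $z=(p,q)\in\R^{2d}$, set
\begin{equation*}
h=\frac{H-m_-}{\sigma},\qquad X=\frac{x_0}{\sqrt{\beta\sigma}},\qquad Y=\frac{x_n}{\sqrt{\beta\sigma}},\qquad h_z=h+p\cdot X+q\cdot Y .
\end{equation*}
We abbreviate $X_j=X(\pi_j)$ and $Y_j=Y(\pi_j)$. Define
\begin{equation*}
\Psi(z)=\max_\pi h_z(\pi),\qquad Q(z)=\frac{\kappa_0}2|p|^2+p\cdot q+\frac{\kappa_1}2|q|^2,\qquad G=\Psi-Q .
\end{equation*}
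Let $v=\sqrt{\sigma/\beta}\,A^{-1}(pe_0+qe_n)$, where $e_0,\dots,e_n$ is the standard basis of $\R^{n+1}$. By \eqref{green},
\[
-K(x)+\sigma(p\cdot X+q\cdot Y)=-K(x-v)+\sigma Q(z).
\]
This gives the following symmetry.

\medskip\noindent{\bf Shear invariance.} {\it The function $h_z-Q(z)$ is the function $h$ for the medium in which each $\Pi_t$ is translated by $-v_t$. That medium has the law of $\Pi$, and the same pairs of paths meet. The field $G$ is stationary on $\R^{2d}$.}
\medskip

We have $\PP(G(0)\le0)=\PP(G(0)>1)=\frac14$. The last assertion of Proposition \ref{palm} therefore gives, for all $z$ and all $y\ge0$,
\begin{equation}\label{tails}
\PP\big(G(z)\le-y\big)\le\tfrac14\,3^{-y},\qquad \PP\big(G(z)>1+y\big)\le\tfrac14\,3^{-y}.
\end{equation}

\section{Geometry of the nearly optimal paths}\label{geom}

We use one tool for paths which meet and another for disjoint paths. If $\pi$ and $\pi'$ meet, let $\pi\pi'$ be the path which follows $\pi$ up to their first common point and $\pi'$ afterwards. Then
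\begin{equation}\label{splice}
X(\pi\pi')=X(\pi),\qquad Y(\pi\pi')=Y(\pi'),\qquad h(\pi\pi')+h(\pi'\pi)=h(\pi)+h(\pi').
\end{equation}
For disjoint paths we use a form of the van den Berg--Kesten inequality, proved in Appendix \ref{appBK}. If $\Pi'$ is an independent copy of $\Pi$ and $\rcal$ is a measurable set of pairs, then
\begin{equation}\label{BK}
\PP\big(\exists\text{ disjoint }\pi,\pi'\text{ in }\Pi:(\pi,\pi')\in\rcal\big)
\le\PP\big(\exists\,\pi\text{ in }\Pi,\ \pi'\text{ in }\Pi':(\pi,\pi')\in\rcal\big).
\end{equation}

The first consequence is a version of the KPZ scaling relation (compare \cite{Cha}), with constants independent of the dimension.

\begin{prop}\label{kpz}
We have $cd\le\E|X_1|^2+\E|Y_1|^2\le Cd$.
\end{prop}

\begin{proof}
Let $e$ be a unit vector in $\R^d$. Then $G(e,0)\ge G(0)+e\cdot X_1-\kappa_0/2$. The law of $X_1$ is rotation invariant, so \eqref{tails} gives $\E(e\cdot X_1)^2\le C$. The same holds for $Y_1$, and this proves the upper bound.

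For the lower bound let $z=(p,q)=(Le,Le)$. If the maximizers of $h$ and $h_z$ meet, then \eqref{splice} gives $\Psi(p,0)+\Psi(0,q)\ge\Psi(z)+\Psi(0)$, that is,
\[
G(p,0)+G(0,q)-G(z)-G(0)\ge L^2 .
\]
By \eqref{tails} we can fix an absolute constant $L$ for which this has probability at most $\frac1{32}$. When the maximizers are disjoint we use \eqref{BK}. Altogether
\[
\PP\big(G(0)>1,\ G(z)>0\big)\le\tfrac14\cdot\tfrac34+\tfrac1{32}=\tfrac14-\tfrac1{32},
\]
and hence $\E(G(0)-G(z))_+\ge\frac1{32}$. On the other hand,
\[
G(0)-G(z/k)\le \frac Lk|e\cdot(X_1+Y_1)|+\frac{Q(z)}{k^2}.
\]
Divide the segment from $0$ to $z$ into $k$ equal steps, use stationarity, and let $k\to\infty$. We obtain $L\,\E|e\cdot(X_1+Y_1)|\ge\frac1{32}$.
\end{proof}

Now fix a sequence of models as in Theorem \ref{main}. It is enough to prove our claims along a further subsequence of any given subsequence. We may thus assume that $\kappa_0$ and $\kappa_1$ converge, and that
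\begin{equation}\label{lims}
\frac{\E|X_1|^2}d\to r_X,\qquad\frac{\E|Y_1|^2}d\to r_Y,\qquad\frac T\sigma=\frac{\E[X_1\cdot Y_1]}d\to\theta .
\end{equation}
Here $r:=r_X+r_Y>0$. The sign of $\theta$ is not yet known. ``With high probability'' will mean with probability tending to one as $d\to\infty$. For $D>0$ let $\ncal_D$ be the finite set of paths with $h>-D$.

By \eqref{thin}, the ends of the optimal path lie near spheres. We need the same for all of $\ncal_D$, and we have no bound on the number of paths in this set.

\begin{lemma}\label{shell}
For all $D,\ep>0$, with high probability every path in $\ncal_D$ satisfies
\[
\big||X|^2-r_Xd\big|\le\ep d,\qquad\big||Y|^2-r_Yd\big|\le\ep d,\qquad|X\cdot Y-\theta d|\le\ep d .
\]
\end{lemma}

\begin{proof}
Let $Z=u^Tx/\sqrt{\beta\sigma}$, where $u$ is $e_0$, $e_n$ or $e_0+e_n$, and let $r_Z=\lim\E|Z(\pi_1)|^2/d$. By polarization it suffices to show that $|Z|^2/d$ is close to $r_Z$ on $\ncal_D$.

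For fixed $\la\in\R$ let $\pi^\la$ maximize $h-\la|Z|^2/d$. It is the optimal path for the matrix
\[
A_\la=A+\frac{2\la}{\beta d}\,uu^T .
\]
The number $\kappa=u^TA^{-1}u/\beta$ is bounded by \eqref{green}. So $A_\la$ is positive definite for large $d$, and
\[
\det A_\la=\Big(1+\frac{2\la\kappa}d\Big)\det A,\qquad u^TA_\la^{-1}=\Big(1+\frac{2\la\kappa}d\Big)^{-1}u^TA^{-1}.
\]
Let $\mu_\la$ be the law of $f=A_\la x(\pi^\la)$. By Proposition \ref{palm} its density is
\[
(\det A_\la)^{-d}\int U_{A_\la}(w,f)\prod_t\nu(w_t)\,dw .
\]
Hence, for $\la<\la'$,
\begin{equation}\label{dom}
\mu_\la\le\Big(\frac{\det A_{\la'}}{\det A_\la}\Big)^d\mu_{\la'}\le C_{\la,\la'}\,\mu_{\la'} .
\end{equation}
Consider the function $R(f)=|u^TA^{-1}f|^2/(\beta\sigma d)$. Under $\mu_\la$ it has the law of $(1+2\la\kappa/d)^2|Z(\pi^\la)|^2/d$. By \eqref{thin}, the ratio of $R$ to its $\mu_\la$-mean tends to one in $\mu_\la$-probability. By \eqref{thin} and \eqref{dom}, so does the ratio of $R$ to its $\mu_{\la'}$-mean. The two means are therefore asymptotically equal. Taking one of $\la,\la'$ to be zero, we find that $|Z(\pi^\la)|^2/d\to r_Z$ in probability for each fixed $\la$.

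Comparing any $\pi\in\ncal_D$ with $\pi^\la$ gives
\[
\frac\la d\big(|Z(\pi^\la)|^2-|Z(\pi)|^2\big)\le h(\pi^\la)-h(\pi)\le G(0)+D .
\]
The right side is tight, and $\la$ may be arbitrarily large and of either sign.
\end{proof}

\begin{lemma}\label{cover}
For all $D,\delta>0$, the points $X(\pi)$ and $Y(\pi)$, $\pi\in\ncal_D$, can be covered by a tight number of balls of radius $\delta\sqrt d$ centered at such points.
\end{lemma}

\begin{proof}
For $\pi\in\ncal_D$ we have
\begin{equation}\label{width}
p\cdot X(\pi)\le D+|\Psi(p,0)|,\qquad q\cdot Y(\pi)\le D+|\Psi(0,q)|.
\end{equation}
Take $p=g/\sqrt d$, where $g$ is a standard Gaussian vector independent of $\Pi$. By Sudakov's inequality \cite[Theorem 3.18]{LT}, the number $N$ of balls needed for the points $X(\pi)$ satisfies $\delta\sqrt{\log N}\le C\big(D+\E_g|\Psi(g/\sqrt d,0)|\big)$. The right side has bounded mean by \eqref{tails}. The points $Y(\pi)$ are treated in the same way.
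\end{proof}

\begin{prop}\label{dich}
For all $D,\ep>0$, the following hold with high probability for all $\pi,\pi'\in\ncal_D$, with ends $(X,Y)$ and $(X',Y')$.
\begin{enumerate}
\item If $\pi$ and $\pi'$ meet, then $|X\cdot Y'-\theta d|\le\ep d$.
\item If they are disjoint, then $|X\cdot X'|$, $|Y\cdot Y'|$ and $|X\cdot Y'|$ are at most $\ep d$.
\end{enumerate}
If $\theta\ne0$, then with high probability meeting is an equivalence relation on $\ncal_D$.
\end{prop}

\begin{proof}
By \eqref{splice}, $h(\pi\pi')\ge-2D-G(0)$. Since $G(0)$ is tight, (1) follows by applying Lemma \ref{shell}, with a larger value of $D$, to $\pi\pi'$.

For (2), inequality \eqref{BK} allows us to take $\pi'$ in an independent medium. By Lemma \ref{shell}, with high probability all the ends in question have norm at most $C\sqrt d$. Cover the ends in the first medium as in Lemma \ref{cover}, and condition on that medium. For each center $y$, the maxima of $|y\cdot X'|$ and $|y\cdot Y'|$ over $\pi'$ have conditional mean $O(|y|)=O(\sqrt d)$. This follows from \eqref{width} with the forces $\pm y/|y|$. The number of centers is tight, and replacing an end by its center changes an inner product by at most $C\delta d$. Since $\delta$ is arbitrary, (2) follows.

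Now let $\theta\ne0$ and $\ep<|\theta|/3$. On any fixed $\ncal_{D'}$, by (1) and (2), two paths meet exactly when $|X\cdot Y'|>|\theta|d/2$. Suppose that $\pi''\in\ncal_D$ meets both $\pi$ and $\pi'$. Outside an event of small probability, $\pi\pi''\in\ncal_{D'}$ for a large fixed $D'$. Since $X(\pi')\cdot Y(\pi\pi'')=X(\pi')\cdot Y(\pi'')$, the paths $\pi'$ and $\pi\pi''$ meet. Since $X(\pi)\cdot Y(\pi')=X(\pi\pi'')\cdot Y(\pi')$, the paths $\pi$ and $\pi'$ meet as well.
\end{proof}

By Lemma \ref{shell} and Proposition \ref{dich}, with high probability any two disjoint paths in $\ncal_D$ satisfy
\begin{equation}\label{sep}
|X-X'|^2+|Y-Y'|^2\ge rd .
\end{equation}
Together with Lemma \ref{cover}, this shows that the number of $j$ with $h(\pi_j)>-D$ is tight. Passing to a further subsequence, we may assume that
\begin{equation}\label{xi}
\big(h(\pi_j)\big)_{j\ge1}\Longrightarrow(\xi_j)_{j\ge1},\qquad \xi_1\ge\xi_2\ge\dots,\qquad\xi_j\to-\infty .
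\end{equation}
By \eqref{tails}, $\xi_1$ is integrable. At this stage some $\xi_j$ could equal $-\infty$. These are omitted when we regard $\xi$ as a point process on $\R$.

\section{The limiting energies}\label{inv}

Fix $s>0$. Let $g,g'$ be standard Gaussian vectors in $\R^d$, independent of each other and of $\Pi$. For $\rho\in[0,1]$ put
\[
p=\sqrt{s/d}\;g,\qquad q_\rho=\sqrt{s/d}\,\big(\rho g+\sqrt{1-\rho^2}\,g'\big),\qquad z_\rho=(p,q_\rho).
\]
By the law of large numbers,
\begin{equation}\label{Qrho}
Q(z_\rho)\to Q_0+s\rho\quad\text{in probability},\qquad Q_0=\tfrac s2\lim(\kappa_0+\kappa_1).
\end{equation}
For any force $z$ we have $h_z=\frac12(h+h_{2z})$, so every path satisfies
\begin{equation}\label{half}
h(\pi)\ge2h_z(\pi)-\Psi(2z).
\end{equation}
For the forces used below, $\Psi(2z)$ is tight by \eqref{tails}. So paths which are nearly optimal under the force are nearly optimal without it, and the results of Section \ref{geom} apply to them.

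\subsection{Interpolation between independent and equal forces}
A {\it box} is a set of paths of the form $\{\pi:X(\pi)\in B,\ Y(\pi)\in B'\}$, where $B$ and $B'$ are subsets of the ball $\{|y|^2\le(r+1)d\}$. If two paths $\pi,\pi'$ of a box meet, then $\pi\pi'$ belongs to the box. Let $P_t$ denote convolution with the centered Gaussian law of variance $t$, and let $\theta_\pm=\max(\pm\theta,0)$.

\begin{lemma}\label{interp}
Fix $D$. Let $\bcal_1,\dots,\bcal_J$ be boxes determined by $\Pi$, each containing a path of $\ncal_D$, with $J$ tight. Suppose that for all $D',\ep>0$, with high probability:
\begin{itemize}
\item[(a)] for each $j$, any two paths in $\bcal_j\cap\ncal_{D'}$ meet;
\item[(b)] $|X(\pi)\cdot Y(\pi')-\theta d\,\delta_{ij}|\le\ep d$ for all $\pi\in\bcal_i\cap\ncal_{D'}$ and $\pi'\in\bcal_j\cap\ncal_{D'}$.
\end{itemize}
Let $V_j^\rho=\max_{\bcal_j}h_{z_\rho}$. Then for every smooth $\phi:\R\to[0,1]$ with bounded derivatives,
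\begin{equation}\label{int:1}
\E\prod_{j\le J}(P_{2s\theta_-}\phi)(V_j^1)-\E\prod_{j\le J}(P_{2s\theta_+}\phi)(V_j^0)\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $J$ is tight, we may work on the event $J\le J_0$ for a fixed $J_0$. Let $\Psi_j(z)=\max_{\bcal_j}h_z$. This is a Lipschitz function, and for almost every $z$ its gradient is given by the ends of the maximizer.

Fix $\rho$, and let $z$ be one of $0$, $(p,0)$, $(0,q_\rho)$ and $z_\rho$. Choose a path in $\bcal_j\cap\ncal_D$ using $\Pi$ only. Given $\Pi$, the force changes its energy by a centered Gaussian variable of bounded variance. So $\Psi_j(z)$ is bounded below in probability. By \eqref{half}, the four maximizers in $\bcal_j$ all lie in $\ncal_{D'}$, outside an event whose probability is small for large $D'$.

By (a), these maximizers meet one another with high probability. Applying \eqref{splice} to the maximizers for $0$ and $z_\rho$ gives
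\[
\Psi_j(p,0)+\Psi_j(0,q_\rho)\ge\Psi_j(z_\rho)+\Psi_j(0).
\]
Applying it to the other two gives the reverse inequality. So with high probability
\begin{equation}\label{int:2}
V_j^\rho=W_j^\rho:=\Psi_j(p,0)+\Psi_j(0,q_\rho)-\Psi_j(0),\qquad j\le J .
\end{equation}
Let $X_i^*=\nabla_p\Psi_i(p,0)$ and $Y_j^*=\nabla_q\Psi_j(0,q_\rho)$. By (b), the bounded variables $X_i^*\cdot Y_j^*/d$ tend to $\theta\delta_{ij}$ in probability.

Put $\Phi_\rho(v)=\prod_j(P_{2s(\theta_+-\theta\rho)}\phi)(v_j)$. Then $\partial_\rho\Phi_\rho=-s\theta\Delta\Phi_\rho$, and the second derivatives of $\Phi_\rho$ are bounded uniformly in $\rho$. Corresponding coordinates of $p$ and $q_\rho$ have covariance $s\rho/d$. Gaussian integration by parts, conditionally on $\Pi$, therefore gives
\begin{equation*}
\E\Phi_1(W^1)-\E\Phi_0(W^0)=s\int_0^1\E\sum_{i,j}\partial_{ij}\Phi_\rho(W^\rho)\Big(\frac{X_i^*\cdot Y_j^*}d-\theta\delta_{ij}\Big)\,d\rho .
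\end{equation*}
No second derivative of $\Psi_j$ appears, because $W_j^\rho$ is a function of $p$ plus a function of $q_\rho$. For the same reason, the formula extends from smooth to Lipschitz functions by mollification. The right side tends to zero by bounded convergence, and \eqref{int:2} gives \eqref{int:1}.
\end{proof}

\subsection{Invariance of the limit}

\begin{prop}\label{invprop}
We have $\theta>0$. If $\zeta_j$ are standard Gaussian variables, independent of each other and of $\xi$, then for every $s>0$ the point process $\{\xi_j-s+\sqrt{2s\theta}\,\zeta_j\}$ has the same law as $\{\xi_j\}$.
\end{prop}

\begin{proof}
Suppose first that $\theta=0$. Take the covering of Lemma \ref{cover} with $8\delta^2<r$, and intersect its balls with $\{|y|^2\le(r+1)d\}$. Each pair of the resulting sets defines a box. We keep the boxes which contain a path of $\ncal_D$. With high probability they cover $\ncal_D$. Condition (a) follows from \eqref{sep}, and (b) from Proposition \ref{dich}.

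Use \eqref{int:1} with $\phi=1$ on $(-\infty,m]$ and $\phi=0$ on $[m+s/2,\infty)$. We have $V_j^0\le\Psi(z_0)$. By \eqref{half}, $\max_jV_j^1=\Psi(z_1)$ outside an event whose probability is small for large $D$. Let $d\to\infty$ and then $D\to\infty$. By shear invariance and \eqref{Qrho},
\[
\PP(\xi_1+Q_0<m)\le\PP(\xi_1+Q_0+s\le m+s/2)\qquad\text{for all }m .
\]
No real random variable has this property. Hence $\theta\ne0$.

Now let $J$ be the number of $j$ with $h(\pi_j)>-D$, and for $j\le J$ let
\[
\bcal_j=\big\{\pi:\ |X|^2,|Y|^2\le(r+1)d,\ \ |X\cdot Y_j|>|\theta|d/2\big\}.
\]
By Lemma \ref{shell} and Proposition \ref{dich}, for every $D'\ge D$, with high probability $\bcal_j\cap\ncal_{D'}$ is the equivalence class of $\pi_j$ in $\ncal_{D'}$. (On the exceptional event that some $\pi_j\notin\bcal_j$, set $J=0$.) So (a) and (b) hold. Every path of $\ncal_D$ meets one of $\pi_1,\dots,\pi_J$, so with high probability these boxes also cover $\ncal_D$.

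Let $\xi_1^\rho>\xi^\rho_2>\dots$ be the successive maxima of $h_{z_\rho}$ over disjoint paths, defined in the same way as the $h(\pi_j)$. By shear invariance and \eqref{Qrho},
\begin{equation}\label{xirho}
(\xi_i^\rho)_{i\ge1}\Longrightarrow(\xi_i+Q_0+s\rho)_{i\ge1}.
\end{equation}
By \eqref{half}, all paths with $h_{z_\rho}>-L$ lie in $\ncal_{D'}$ unless $\Psi(2z_\rho)>D'-2L$. If they do, and if meeting is an equivalence relation on $\ncal_{D'}$, then the $\xi_i^\rho$ above $-L$ are precisely those maxima of $h_{z_\rho}$ over the classes which exceed $-L$. This has two consequences, each valid outside an event of arbitrarily small probability as $d\to\infty$.
\begin{itemize}
\item For fixed $D$ and large $L$, the $V_j^\rho$ are distinct members of $\{\xi_i^\rho:\xi_i^\rho>-L\}$.
\item For fixed $L$ and large $D$, every $\xi_i^\rho>-L$ is one of the $V_j^\rho$.
\end{itemize}
Let $\psi:\R\to[0,1]$ be continuous. The product $\prod_j\psi(V_j^\rho)$ is at least $\prod_{\xi_i^\rho>-L}\psi(\xi_i^\rho)$ in the first case, and at most this in the second. For all but countably many $L$, the expectation of the latter product converges by \eqref{xirho}. The limit is monotone in $L$, and it follows that
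\[
\lim_{D\to\infty}\limsup_{d\to\infty}\Big|\E\prod_{j\le J}\psi(V_j^\rho)-\E\prod_i\psi(\xi_i+Q_0+s\rho)\Big|=0 .
\]
Insert this in \eqref{int:1} and translate $\phi$ by $Q_0$. We obtain
\begin{equation}\label{gen}
\E\prod_i(P_{2s\theta_-}\phi)(\xi_i+s)=\E\prod_i(P_{2s\theta_+}\phi)(\xi_i).
\end{equation}
The two sides are the generating functionals of the processes $\{\xi_i+s+\sqrt{2s\theta_-}\,\zeta_i\}$ and $\{\xi_i+\sqrt{2s\theta_+}\,\zeta_i\}$, which therefore have the same law. If $\theta<0$, comparing the largest points gives $\E\xi_1\ge\E\xi_1+s$, which is false. So $\theta>0$, and \eqref{gen} is the stated invariance.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use the following theorem of Liggett \cite{Lig}; see \cite{CGS} for this form of it.

\medskip\noindent{\it A locally finite point process on $\R$ which is invariant in law under independent standard Brownian motions with drift $-\la<0$ is conditionally Poisson, with intensity $(\Lambda e^{-2\la y}+\Lambda')\,dy$ for some finite random variables $\Lambda,\Lambda'\ge0$.}
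\medskip

By Proposition \ref{invprop} this applies to $\xi$ with $2\la=1/\theta$. Since $\xi$ is nonempty and has a largest point, the constant term vanishes and the exponential term does not. Rescaling $\Lambda$, we find that, given a random $\Lambda>0$, the process $\xi$ is Poisson with $\Lambda e^{-y/\theta}$ points above $y$ on average.

We claim that $\Lambda$ is constant. For $y>y'$, \eqref{BK} and \eqref{xi} give
\[
\PP(\xi_1>y,\ \xi_2>y')\le\PP(\xi_1>y)\,\PP(\xi_1>y').
\]
The left side is at least the probability that both $(y,\infty)$ and $(y',y)$ contain a point. With $u=e^{-y/\theta}$ and $v=e^{-y'/\theta}$, this yields
\[
\E\big[(1-e^{-\Lambda u})\,e^{-\Lambda(v-u)}\big]\ge\E\big[1-e^{-\Lambda u}\big]\,\E e^{-\Lambda v}.
\]
Divide by $u$ and let $u\downarrow0$, using dominated convergence on the left and monotone convergence on the right. We get $\E[\Lambda e^{-\Lambda v}]\ge\E\Lambda\;\E e^{-\Lambda v}$. Thus $\E\Lambda<\infty$, and $\Lambda$ has nonnegative covariance with a strictly decreasing function of itself. This forces $\Lambda$ to be constant.

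Consequently $(\xi_j)$ has the law of $\big(\theta\log\Lambda-\theta\log(E_1+\dots+E_j)\big)$. By \eqref{tails},
\[
\frac{\E\mcal-m_-}\sigma\to\E\xi_1=\theta(\log\Lambda+\gamma),
\]
and $T/\sigma\to\theta>0$ by \eqref{lims}. This proves the convergence of the energies in \eqref{m:1}. The last assertion of the theorem now follows from Proposition \ref{dich}.

It remains to treat the endpoints. We have $r_Y>0$, because $\theta^2\le r_Xr_Y$. Each $h(\pi_j)$ is tight. So by Lemma \ref{shell} and Proposition \ref{dich}, the Gram matrix of the vectors $\tcal_j/(\ell\sqrt d)$, $j\le k$, tends to the identity in probability. Apply an independent uniform rotation to $\Pi$. This changes neither the law of $\Pi$ nor the energies. Conditionally on $\Pi$, the first $k$ coordinates of the rotated vectors $\tcal_j/\ell$ converge to independent standard Gaussians, since the same is true of a fixed corner of a Haar orthogonal matrix multiplied by $\sqrt d$. This proves \eqref{m:1}.

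The limit does not depend on the subsequence. Since the sequence of models was arbitrary and the Gumbel distribution function is continuous, \eqref{m:2} follows. \qed

\section{Proof of Corollary \ref{main2}}\label{proofcor}

We continue along the subsequence chosen above. The moments converge by \eqref{tails} and $T/\sigma\to\theta>0$. In particular $\Var\mcal\sim\pi^2T^2/6$, which is the first formula in \eqref{m:3}.

Let $e$ be the first coordinate vector. Then $G(0,e)\ge G(0)+Y_1^{(1)}-\kappa_1/2$, and $G(0,e)$ has the law of $G(0)$. Write $\kappa_0,\kappa_1$ also for their limits. By Theorem \ref{main}, $\xi_1$ stochastically dominates $\xi_1+\sqrt{r_Y}\,\zeta-\kappa_1/2$, where $\zeta$ is an independent standard Gaussian. For $0<\mu<1/\theta$ we have $\E e^{\mu\xi_1}<\infty$, and comparing exponential moments gives $\mu r_Y\le\kappa_1$. Hence $r_Y\le\kappa_1\theta$. The rotation argument applies to $X_1$ as well, so likewise $r_X\le\kappa_0\theta$. Then $r_Y\ge\theta^2/r_X\ge\theta/\kappa_0$. Since $\ell^2/(\beta T)\to r_Y/\theta$, this completes the proof of \eqref{m:3}.

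For \eqref{m:4}, write $\tcal=|\tcal|\,\omega$, where $\omega$ is uniform on the unit sphere and independent of $|\tcal|$. The density of $\sqrt d\,\omega^{(1)}$ is proportional to $(1-u^2/d)^{(d-3)/2}$. So for $y\to\infty$ with $y=o(\sqrt d)$,
\[
\PP\big(\sqrt d\,|\omega^{(1)}|>y\big)=e^{-(1+o(1))y^2/2}.
\]
Fix $\ep>0$. By \eqref{thin}, $|\tcal|\ge(1-\ep)\ell\sqrt d$ with high probability. By \eqref{borell} with $k=\lfloor\ep d/4\rfloor$,
\[
\PP\big(|\tcal|>(1+\ep)\ell\sqrt d\big)\le\Big(\frac{1+\ep/2}{1+\ep}\Big)^{2k},
\]
which is exponentially small in $d$. Since $y^2=o(d)$ and $\ep$ is arbitrary, \eqref{m:4} follows. \qed

\appendix

\section{Pr\'ekopa's theorem for the Poisson medium}\label{appP}

\begin{lemma}\label{prekopa}
For each $S$ in a family of nonempty subsets of $\{0,\dots,n\}$, let $c_S(\eta,\tau)$ be continuous in $\eta\in(\R^d)^S$ and affine in $\tau\in\R^m$. Let $U(\tau)$ be the probability that
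\[
\sum_{t\in S}w_t\le c_S(\eta,\tau)
\]
for all $S$ in the family and all choices of points $(\eta_t,w_t)\in\Pi_t$, $t\in S$. Then $U$ is log-concave.
\end{lemma}

\begin{proof}
Pointwise limits of log-concave functions are log-concave. By monotone convergence we may therefore keep only the points whose positions lie in a fixed cube. Divide it into small cubes of volume $v$, and move each point to the center of its small cube. For fixed $\tau$, the maximum of $\sum_Sw_t-c_S$ changes by an amount which tends to zero with $v$. Before the rounding, this maximum is attained, and it is almost surely nonzero because the weights have a density. So the probabilities converge, and it suffices to treat the rounded medium.

In that medium only the largest weight in each small cube, at each time, matters. These weights are independent, with density
\[
v\,\nu(w)\,e^{-v\bar\nu(w)} .
\]
Since $\nu$ is nonincreasing, $\bar\nu$ is convex and $\bar\nu(-\infty)=\infty$. So this is a log-concave probability density. The event is given by finitely many affine inequalities in the weights and $\tau$. By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are log-concave, and the lemma follows.
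\end{proof}

\section{The inequality for disjoint paths}\label{appBK}

We prove \eqref{BK} by a continuous version of the splitting argument of van den Berg and Kesten \cite{vdBK}. Regard $\Pi$ as one Poisson process on $\{0,\dots,n\}\times\R^d\times\R$. By monotone convergence we may restrict it to a bounded set, where its intensity $\mu$ is finite.

For $u\in[0,1]$ let $\Pi^0,\Pi^1,\Pi^2$ be independent Poisson processes of intensities $(1-u)\mu$, $u\mu$ and $u\mu$. Let $\mathcal E$ be the event that there are disjoint paths $\pi$ in $\Pi^0\cup\Pi^1$ and $\pi'$ in $\Pi^0\cup\Pi^2$ with $(\pi,\pi')\in\rcal$. Its probabilities at $u=0$ and $u=1$ are the two sides of \eqref{BK}.

Let $\alpha_i(y)$ be the probability that $\mathcal E$ fails, but holds once the point $y$ is added to $\Pi^i$. The Margulis--Russo formula for Poisson processes \cite[Chapter 19]{LP} gives
\[
\frac d{du}\PP(\mathcal E)=\int\big(\alpha_1(y)+\alpha_2(y)-\alpha_0(y)\big)\,\mu(dy).
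\]
If adding $y$ to $\Pi^0$ creates a suitable pair, then exactly one of its two paths uses $y$, because they are disjoint. The same pair is then created by adding $y$ to $\Pi^1$ or by adding it to $\Pi^2$. Hence $\alpha_0\le\alpha_1+\alpha_2$, and the derivative is nonnegative. \qed

\end{document}
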